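\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\tO}{\tilde{\mathcal{O}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\E}{\mathbb{E}}
\def\dd{\mathinner{.\,.}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Suffix Random Access via Sampling:\\
A Short Proof without Function Inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the asymmetric streaming model, an algorithm may read a reference $R$ of
length $m$ at will, but sees a text $T$ only once. A \emph{suffix random access
data structure} keeps the longest suffix of $T$ that can be assembled from $k$
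substrings of $R$ and $k-1$ further symbols available for queries.
Charalampopoulos, El Ghazi, Ellert, Gawrychowski, and Starikovskaya [arXiv 2026]
achieved $\tO(\tau)$ space, $\cO(1+\log k)$ query time, and
$\tO(1+k^3m^3/\tau^6)$ worst-case update time, by combining function inversion,
Karp--Rabin fingerprints, and a new variant of string synchronizing sets.

We give a short proof of their theorem that needs none of these tools. A block
of the text is stored as a pointer to an \emph{approximate} occurrence in $R$
and a list of mismatches, and such an occurrence is found by comparing a few
sampled symbols. The argument also yields more: the update time drops to
$\tO(1+km/\tau^2)$, the cube root of the earlier bound, and the preprocessing
becomes deterministic.
\end{abstract}

\section{Introduction}

A streaming algorithm must process its input without having the space to keep
it. Exact and approximate pattern matching can be solved under this restriction,
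as Porat and Porat~\cite{PP09} showed, but several other string problems cannot.
The \emph{asymmetric streaming} model of Saks and Seshadhri~\cite{SS13} (see
also~\cite{AKO10}) is more permissive. One string, the \emph{reference} $R$ of
length $m$, sits in read-only memory that is not charged to the algorithm. Only
the other string, the \emph{text} $T$, is streamed.

Charalampopoulos, El Ghazi, Ellert, Gawrychowski, and
Starikovskaya~\cite{CEEGS26} identified a primitive that serves many problems in
this model: random access to the recent part of $T$, for as far back as $T$
resembles $R$. Their implementation rests on a cryptanalytic data structure and
on a new locally consistent sampling scheme. This leads to our question:

\begin{center}
\textit{Can suffix random access be maintained as efficiently by elementary means?}
\end{center}

\subsection{Suffix Random Access Data Structures}

A \emph{$(k-1)$-error suffix random access data structure} answers symbol queries
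on a suffix of $T$. This suffix must include every suffix that consists of $k$
substrings of $R$ and $k-1$ arbitrary symbols (Definition~\ref{def:ra}). The main
theorem of~\cite{CEEGS26} provides, for $k=\tO(\tau)$, such a structure with
$\tO(\tau)$ space, $\tO(1+k^3m^3/\tau^6)$ worst-case update time, and
$\cO(1+\log k)$ query time.\footnote{In our bounds, $\tO(\cdot)$ hides factors
polylogarithmic in $k$ and $m$.} Its preprocessing is Las Vegas and takes
$\poly(m)$ expected time. Alternatively, the preprocessing takes
$\tO(m\cdot\poly(\lambda))$ time and fails with probability at most
$2^{-\lambda}$, while space and update time grow by a factor $\poly(\lambda)$.
We prove the following.

\begin{theorem}[simplified]\label{thm:simple}
For all positive integers $\tau$ and $k=\tO(\tau)$ and every reference of length
$m$, a streaming $(k-1)$-error suffix random access data structure can be
maintained in $\tO(\tau)$ space, with $\tO(1+km/\tau^2)$ worst-case update time
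and $\cO(1+\log k)$ query time. All algorithms are deterministic, and the
preprocessing takes $\poly(m)$ time.
\end{theorem}

The full version, Theorem~\ref{thm:main}, adds a Monte Carlo preprocessing that
takes $\tO(\lambda)$ time. Since $x\le 1+x^3$ for $x=km/\tau^2$, it implies both
variants of the theorem of~\cite{CEEGS26}, for all parameters.

\paragraph{The earlier proof.}
The proof in~\cite{CEEGS26}, the only one we know of, represents the text by
\emph{exact} occurrences in $R$. It reduces the streaming problem to an offline
one, removes the errors, and reduces further to so-called core-matching queries.
These are answered by inverting a fingerprint function with the data structure
of Fiat and Naor~\cite{FN00}. Keeping the number of inversions small requires a
locally sparse variant of string synchronizing sets~\cite{KK19}, a small-space
construction for it, and a separate solution for periodic strings. (A recent
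improvement of the Fiat--Naor trade-off~\cite{NS26} saves a logarithmic factor,
so it does not affect the resulting bound.)

\paragraph{Our approach.}
Exact occurrences are more than the problem asks for. If we can spend $\cO(d)$
words on a block of the text, then an occurrence with $\cO(d)$ mismatches is just
as useful, because we can write the mismatches down. Finding one is much easier:
it suffices to inspect about one symbol in $d$, at one position of $R$ in $d$.
This makes a plain scan of $R$ affordable, and no index is needed. The proof
consists of three lemmas and a restarting rule. It uses pairwise independent
hashing and two standard search structures.

Several ingredients have been used before. Comparing consecutive shifts of one
string with evenly spaced shifts of another, on a common random sample, is the
``ruler'' technique of Batu et al.~\cite{BEK03}; see Jin and
Kociumaka~\cite{JK25} for recent work on the underlying testing problem. Hitting
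a set with pairwise independent points is due to Chor and Goldreich~\cite{CG89}.
Cheng et al.~\cite{CFH21} represent streamed blocks by close substrings of the
read-only string in order to approximate edit distance. Processing blocks of
geometrically growing length in the background follows~\cite{CEPP11,CEEGS26}, and
we count blocks as in the analysis of block trees~\cite{BCG21}. The restarting
rule is adapted from the pattern matching reduction
in~\cite[Section~7]{CEEGS26}. Our contribution is to see that approximate
occurrences suffice, and that batching makes the search for them cheap at every
block length.

\subsection{Applications}
The reduction from asymmetric streaming to online read-only pattern matching
in~\cite[Section~7]{CEEGS26} treats the data structure as a black box. It
therefore benefits directly from Theorem~\ref{thm:simple}. For example, exact
pattern matching takes $\tO(\tau)$ space and $\tO(1+m/\tau^2)$ time per symbol,
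with no randomness even in the preprocessing. The relative Lempel--Ziv algorithm
of~\cite{CEEGS26} also calls core-matching queries directly, and we do not
replace those.

\subsection{Discussion and Open Problems}
Let $k=1$. A reduction in~\cite[Section~6]{CEEGS26} turns suffix random access
into function inversion, so it may be surprising that inversion can be avoided.
However, from update time $m/\tau^2$ that reduction only obtains inversion in
time near-linear in the size of the domain, which exhaustive search also
achieves. The same reduction gives an unconditional lower bound of about
$m/\tau^3$ on the update time and, for $\tau\ge m^{2/5}$, a conditional one of
about $m^3/\tau^7$. Theorem~\ref{thm:simple} is within a factor $\tO(\tau)$ of
the former for $\tau\le m^{1/3}$, and it meets the latter at $\tau=m^{2/5}$. We
leave open whether function inversion can improve on $m/\tau^2$ for
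$m^{2/5}<\tau<m^{1/2}$.

\section{Technical Overview}

We first state the problem precisely.

\begin{definition}[\cite{CEEGS26}]\label{def:ra}
Let $k\ge1$. A \emph{$(k-1)$-error suffix random access data structure} for a
reference $R$ and a text $T$ holds a \emph{support-length} $h\le|T|$ and can
report any one of the last $h$ symbols of $T$, reading $R$ but not $T$. Unless
$h=|T|$, the suffix of $T$ of length $h+1$ must have no factorization into $k-1$
symbols and $k$ substrings of $R$. The structure is \emph{streaming} if, after
preprocessing $R$, it is updated with each arriving symbol so that it is valid
for the text seen so far.
\end{definition}

\paragraph{Encoding blocks.}
Let $d\approx\tau/k$, and consider $k$ text blocks of length $n$. If a block
occurs in $R$, then one of its first $d$ positions is aligned with a multiple of
$d$. Hence we compare $d$ shifts of each block with $m/d$ positions of $R$. A
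comparison looks at only $\tO(n/d)$ sampled symbols, which is enough to expose
more than $d$ mismatches. All $kd$ shifts fit in one search tree, so one pass
over $R$ serves all $k$ blocks. Up to logarithmic factors, the cost per text
symbol is
\[
  \frac{(kd+m/d)\cdot n/d}{kn}\;=\;1+\frac{m}{kd^2}\;\approx\;1+\frac{km}{\tau^2},
\]
whatever the value of $n$ (Section~\ref{sec:encode}).

\paragraph{Merging blocks.}
We store the arriving text verbatim in blocks of length $d$, and replace two
sibling blocks by their union whenever the union can be encoded. If the text
consists of $\cO(k)$ substrings of $R$ and symbols, then only $\cO(k)$ blocks of
each length remain unmerged. If more remain, then the text has no such form, and
nothing that precedes it will be needed again (Section~\ref{sec:stream}).

\section{Preliminaries}

We write $[i\dd j)$ for $\{i,\dots,j-1\}$ and $[i\dd j]$ for $\{i,\dots,j\}$.
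Positions in strings start at $0$, and $X[i\dd j)$ is the fragment
$X[i]\cdots X[j-1]$. For $i\notin[0\dd m)$, we let $R[i]$ be a special symbol
outside the alphabet. We work on a word RAM with $w$-bit words in which symbols,
positions, and parameters fit in $\cO(1)$ words; in particular,
$w=\Omega(\log m)$. Space is measured in words. It excludes $R$ and includes all
working space, also during preprocessing.

\begin{fact}[\cite{Die96}]\label{fact:hash}
For an integer $u\ge1$, let $\cH$ be the family of the $2^{4u}$ functions
$x\mapsto\lfloor((ax+b)\bmod 2^{2u})/2^u\rfloor$ with $a,b\in[0\dd2^{2u})$. If
$g\in\cH$ is uniformly random, then the values $g(x)$ for $x\in[0\dd2^u)$ are
pairwise independent and uniform in $[0\dd2^u)$.
\end{fact}

\begin{fact}[\cite{HMP01}]\label{fact:dict}
A static dictionary for $s$ key--value pairs that occupies $\cO(s)$ space and has
constant worst-case lookup time can be built deterministically in $\cO(s\log s)$
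time.
\end{fact}

\begin{fact}[\cite{PT14}]\label{fact:pred}
A set of $s$ integers, each carrying a pointer, can be maintained
deterministically in $\cO(s)$ space with insertions, deletions, and predecessor
queries in $\cO(1+\log_w s)$ time.
\end{fact}

We need Fact~\ref{fact:pred} only with polylogarithmic worst-case time for
insertions and deletions, which a B-tree of fusion nodes~\cite{FW93} already
provides. Its only purpose is to remove an additive $\log\log m$ from the query
time.

\section{Encoding Blocks via Sampling}\label{sec:encode}

Fix a power of two $d\ge1$. Let $n_j=2^jd$, and let $J\ge0$ be the least integer
with $n_{J+1}>m$. We use the family $\cH$ with $u=\lceil\log_2m\rceil+1$, so that
$2^u\ge2m$ and $J<u$.

\begin{definition}
An \emph{encoding} of a string $X$ is an integer $p$ together with a dictionary
of all pairs $(x,X[x])$ with $X[x]\ne R[p+x]$. These pairs are called
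\emph{exceptions}, and there may be at most $2d$ of them.
\end{definition}

By Fact~\ref{fact:dict}, an encoding occupies $\cO(d)$ space and gives
constant-time access to $X$.\footnote{The construction in~\cite{HMP01} uses a few
precomputed constants that depend only on $w$. To do without them, cut $X$ into
$d$ equal cells and store the exceptions of each cell as in~\cite{FKS84}, finding
the prime and the multipliers by exhaustive search. A cell with $s$ exceptions
takes $\tO((s+1)|X|/d)$ time. The total of $\tO(|X|)$ is within the bound of
Lemma~\ref{lem:batch}.}

\subsection{Choosing the Sample}

Let $G=(g_1,\dots,g_\rho)$ be a sequence of functions from $\cH$. Consider
$n=n_j$ for some $j\in[1\dd J]$. We call a string of length $n-d$ a
\emph{window}. Its \emph{sample} is the string formed by its symbols at the
positions
\[
  g_r(x)\bmod n\qquad\text{for } r\in[1\dd\rho]\text{ and }x\in[0\dd 2n/d),
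\]
taken in lexicographic order of $(r,x)$ and skipping positions that are at least
$n-d$. Samples are never stored. We can compare the samples of two windows in
$\cO(\rho n/d)$ time and constant space by generating the positions from $G$.

A \emph{far pair} consists of two equally long windows that are fragments of $R$
and differ in more than $d$ positions. We call $G$ \emph{good} if the two windows
of every far pair have different samples. This property does not depend on the
text.

\begin{lemma}\label{lem:good}
A good sequence of length $3u$ can be computed deterministically in $\poly(m)$
time and $\cO(u)$ space. For every integer $\lambda\ge1$, a uniformly random
sequence of length $3u+\lambda$ is good with probability at least
$1-2^{-\lambda}$.
\end{lemma}

\begin{proof}
There are at most $Jm^2<2^{3u}$ far pairs. Fix one, with windows of length $n-d$,
and let $M\subseteq[0\dd n-d)$ be its set of mismatch positions. For $g\in\cH$,
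let $Z$ be the number of $x\in[0\dd2n/d)$ with $g(x)\bmod n\in M$. We say that
$g$ \emph{separates} the pair if $Z>0$. In that case the two samples differ for
every sequence that contains $g$.

Let $g$ be uniformly random. As $n$ divides $2^u$ and $2n/d\le2^u$,
Fact~\ref{fact:hash} shows that $Z$ is a sum of $2n/d$ pairwise independent
indicators of mean $|M|/n$. Thus $\E Z=2|M|/d>2$ and
$\operatorname{Var}Z\le\E Z$. Chebyshev's inequality gives
$\Pr[Z=0]\le1/\E Z<1/2$. A union bound over the far pairs proves the second
claim.

By averaging, for any set of far pairs, some $g\in\cH$ separates at least half of
them. For the first claim, we therefore repeat the following $3u$ times: try all
$\cO(m^4)$ functions in $\cH$, and append one that leaves the fewest far pairs
unseparated. We count these pairs by brute force from $R$ and the functions
chosen so far. In the end, no pair remains.
\end{proof}

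\subsection{Encoding a Batch of Blocks}

In the next lemma, a \emph{step} is a word operation or an access to an input
symbol.

\begin{lemma}\label{lem:batch}
Let $n=n_j$ with $j\in[1\dd J]$. Given $G$ and random access to strings
$X_1,\dots,X_k$ of length $n$, we can deterministically output, for each $X_i$,
either an encoding or a failure symbol, in $\tO(\rho\cdot(kn+mn/d^2))$ steps and
$\tO(kd)$ space. If $G$ is good, then every $X_i$ that occurs in $R$ receives an
encoding.
\end{lemma}

\begin{proof}
For $i\in[1\dd k]$ and $s\in[0\dd d)$, let $W_{i,s}=X_i[s\dd s+n-d)$. We proceed
in three stages.
\begin{enumerate}
\item Insert all $W_{i,s}$ into a balanced search tree that is ordered by their
samples and has one node per distinct sample. A node represents its sample by a
pair $(i,s)$.
\item For each multiple $q$ of $d$ in $[0\dd m-n+d]$, search the tree for the
sample of $R[q\dd q+n-d)$. If it is present, label its node with $q$, overwriting
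any earlier label.
\item For each $i$, search the tree for $W_{i,0},\dots,W_{i,d-1}$, and pick one
$s$ for which the node of $W_{i,s}$ has a label $q$. Set $p=q-s$, collect the
exceptions by scanning $X_i$, and build their dictionary. Report failure if there
is no such $s$, or as soon as more than $2d$ exceptions have been seen.
\end{enumerate}
The tree and the encodings occupy $\cO(kd)$ space. There are at most $2kd+m/d$
tree operations, each making $\tO(1)$ comparisons of $\cO(\rho n/d)$ steps. The
scans and dictionaries take $\tO(kn)$ further steps.

Now let $G$ be good and let $X_i=R[y\dd y+n)$. Take $s'\in[0\dd d)$ such that $d$
divides $y+s'$. Then $W_{i,s'}$ equals a window examined in stage~2, so its node
has a label. Hence stage~3 picks some $s$ and $q$. The windows $W_{i,s}$ and
$R[q\dd q+n-d)$ have the same sample, and \emph{both occur in $R$}. Since $G$ is
good, they differ in at most $d$ positions. Only $d$ positions of $X_i$ lie
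outside $W_{i,s}$, so there are at most $2d$ exceptions.
\end{proof}

\section{Obtaining Suffix Random Access Data Structures}\label{sec:stream}

We call a string \emph{tame} if it is a concatenation of at most $2k$
\emph{pieces}, each of which is a single symbol or a substring of $R$. Every
substring of a tame string is tame. Let $C=10k(J+1)$. We first show how to keep
an entire stream accessible for as long as it is tame.

\begin{lemma}\label{lem:instance}
Given $G$, a deterministic algorithm can maintain a partition of a streamed
string $U$ into \emph{phrases} so that each update adds at most one phrase and
the following holds.
\begin{enumerate}
\item[(a)] As long as there are at most $C+1$ phrases, the algorithm uses
$\tO(kd)$ space besides $G$, takes $\tO(\rho\cdot(1+m/(kd^2)))$ worst-case time
per update, and returns any symbol of $U$ in $\cO(1+\log k)$ time.
\item[(b)] If $G$ is good and the current string $U$ is tame, then there are at
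most $C$ phrases.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j\in[0\dd J+1]$, the \emph{blocks} of level $j$ are the fragments
$U[an_j\dd(a+1)n_j)$, and the \emph{batches} of level $j$ are the fragments
$U[bkn_j\dd(b+1)kn_j)$, for integers $a,b\ge0$. We use these terms also for
fragments that have not fully arrived. A batch consists of $k$ blocks, and a
block of positive level is the \emph{parent} of its two halves.

\paragraph{Layout and queries.}
Every phrase is a block of level at most $J$. Phrases of level $0$ are stored
verbatim, and the last one may be incomplete. All other phrases are stored as
encodings. Each phrase occupies a slot of $\cO(d)$ words, and we recycle slots
through a free list. The starting positions of the phrases are kept in the
structure of Fact~\ref{fact:pred}. A query finds its phrase by predecessor search
and then reads the symbol in constant time. As $C=\cO(k\log m)$ and
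$w=\Omega(\log m)$, this takes $\cO(1+\log k)$ time.

\paragraph{Updates.}
An arriving symbol is appended to its block of level $0$, which becomes a phrase
when it receives its first symbol. In addition, for each level $j\in[1\dd J]$ and
each $b\ge0$, we run the following \emph{job} while batch $b+2$ of level $j$
arrives.
\begin{quote}
Apply Lemma~\ref{lem:batch} to the $k$ blocks of batch $b$, reading their symbols
by queries. Then, for each block that received an encoding and whose halves are
both phrases, replace these two phrases by the block.
\end{quote}
A query or a replacement takes $\tO(1)$ time and is executed without
interruption. Replacements do not change the answer to any query, so jobs on
different levels do not disturb each other's input. We spread the
$\tO(\rho\cdot(kn_j+mn_j/d^2))$ time of a job evenly over the $kn_j$ updates
available to it. At most $J=\tO(1)$ jobs are active at once, each in $\tO(kd)$
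space. This proves~(a).

\paragraph{Counting the phrases.}
Let $G$ be good. We claim that every block of level $j\in[1\dd J]$ that occurs in
$R$ is made a phrase by the job of its batch, say batch $b$. By
Lemma~\ref{lem:batch}, it receives an encoding. A phrase disappears only when its
parent replaces it, so it suffices to show that both halves became phrases before
the job started. This is clear for $j=1$. For $j>1$, the halves occur in $R$ and
lie in batches $2b$ or $2b+1$ of level $j-1$. The jobs of these batches are over
once $(2b+4)kn_{j-1}=(b+2)kn_j$ symbols have been processed, and the job in
question starts with the next symbol. The claim follows by induction on $j$.

Now let $U$ be tame, and fix its pieces. Call a block \emph{open} if it is the
parent of a current phrase. An open block has started to arrive and has never
been a phrase. Fix a level $j\in[1\dd J+1]$. At most $3k$ open blocks lie in the
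last three batches of this level that have started to arrive. Any other open
block is complete and does not occur in $R$. For $j\le J$ this follows from the
claim, as its job is over, and for $j=J+1$ it holds because $n_{J+1}>m$. Such a
block has at least two symbols, so it is not contained in a single piece.
Therefore, a boundary between two pieces lies strictly inside it. There are fewer
than $2k$ boundaries, and the blocks of one level are disjoint.

Hence each of the $J+1$ levels has at most $5k$ open blocks. Every phrase is a
half of an open block, so there are at most $10k(J+1)=C$ phrases. This
proves~(b).
\end{proof}

To handle an arbitrary text, we restart the algorithm whenever it overflows.

\begin{theorem}[full version]\label{thm:main}
For all positive integers $\tau$ and $k$ and every reference of length $m$, a
streaming $(k-1)$-error suffix random access data structure can be maintained
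deterministically in $\tO(\tau+k)$ space, with $\tO(1+km/\tau^2)$ worst-case
update time and $\cO(1+\log k)$ worst-case query time, after a deterministic
preprocessing that takes $\poly(m)$ time.

For every integer $\lambda\ge1$, the preprocessing can instead be done in
$\tO(\lambda)$ time by a randomized algorithm, which increases the space and the
update time by a factor $\cO(\lambda)$. With probability at least
$1-2^{-\lambda}$, the resulting structure is correct for all texts.
\end{theorem}

\begin{proof}
Let $d\ge1$ be the least power of two with $kd\ge\tau$. Then $kd\le2\tau+k$ and
$m/(kd^2)\le km/\tau^2$. The preprocessing obtains $G$ from
Lemma~\ref{lem:good}, either deterministically with $\rho=3u$ or at random with
$\rho=3u+\lambda$.

We feed the text to an \emph{active} instance of Lemma~\ref{lem:instance}. When
an update leaves this instance with more than $C$ phrases, we \emph{freeze} it:
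it receives no more symbols and its jobs are abandoned, but it still answers
queries. We then discard the previously frozen instance, if there is one, and
start an empty active instance in its memory, which need not be cleared.

The strings held by the frozen and the active instance together form a suffix of
the text. We store its length as the support-length $h$, and pass each query to
the instance that holds the requested position. No instance ever has more than
$C+1$ phrases, so Lemma~\ref{lem:instance}(a) gives the stated time and space
bounds.

It remains to check the support-length when $G$ is good. If $h<|T|$, then some
instance has been discarded, so there is a frozen instance. By
Lemma~\ref{lem:instance}(b), its string is not tame. The suffix of $T$ of length
$h+1$ contains that string, so it is not tame either. In particular, it has no
factorization into $k-1$ symbols and $k$ substrings of $R$.
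\end{proof}

\end{document}
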